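# Cyclotomic torsion of modular Jacobians: a converse to the Manin–Drinfeld theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $J$ be the Jacobian of $X(N)$, $X_1(N)$ or $X_1(d,N)$, and let $C$ be its cuspidal subgroup. We prove that $4\cdot J(\mathbb Q^{\rm ab})_{\rm tors}\subseteq C$. When $N>1$ is odd and has $\omega$ prime factors, we prove that $J(\mathbb Q^{\rm ab})_{\rm tors}/C$ is an elementary $2$-group of rank exactly $2^{\omega-1}-\omega$.

## 1. Introduction

For $d\mid N$ put $\Gamma_1(d,N)=\Gamma(d)\cap\Gamma_1(N)$. The cases $d=1$ and $d=N$ are $\Gamma_1(N)$ and $\Gamma(N)$. For a congruence subgroup $\Gamma$, let $J_\Gamma$ be the Jacobian of $X_\Gamma$, and let $C_\Gamma$ be the subgroup generated by differences of cusps. By Manin and Drinfeld,
$$C_\Gamma\subseteq T_\Gamma:=J_\Gamma(\mathbb Q^{\rm ab})_{\rm tors}.$$
The cyclotomic form of Ogg's problem asks how far this inclusion is from an equality. Over the field of definition of the cusps, the question is posed in [Lu, §1].

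**Previous results.** Over $\mathbb Q$, Mazur [Ma] proved Ogg's conjecture for $J_0(p)$, and Ohta [Oh] and Yoo [Yo] treated most odd primes at composite level. Najman, Nie, Wei, Zhu and Zou [NNWZZ] have now proved that the $\mathbb Q$-rational torsion of $J_0(N)$ and $J_1(N)$ is cuspidal for all $N$.

Over cyclotomic fields, the best results I know are the following.

* For $d\mid m\mid N$ and a prime $p\nmid m\varphi(m)$, every $p$-primary point of $J_1(d,N)(\mathbb Q(\zeta_m))$ is the class of a $\mathbb Q(\zeta_m)$-rational cuspidal divisor [NNWZZ, Theorem 1.7]. Over $\mathbb Q(\zeta_N)$ this leaves open every prime dividing $N\varphi(N)$.
* Ren treated $J_0(N)$ over the field of its cuspidal group, away from $6N\varphi(N_0)$, where $N_0^2$ is the largest square dividing $N$ (see [NNWZZ, §1]).
* Equality can fail at $2$, for example for $J_1(14)$ [NNWZZ, Proposition 17.15]. It also fails for some curves $X_H(N)$ in that paper.

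**New results.** Let $\Gamma=\Gamma_1(d,N)$.

**Theorem 1.** *For all $d\mid N$ we have $4T_\Gamma\subseteq C_\Gamma$. In particular, every point of odd order of $J_\Gamma$ defined over an abelian extension of $\mathbb Q$ is cuspidal.*

**Theorem 2.** *Let $N>1$ be odd, with $\omega$ distinct prime factors. Then $T_\Gamma=J_\Gamma(\mathbb Q(\zeta_N))_{\rm tors}$ and*
$$T_\Gamma/C_\Gamma\cong(\mathbb Z/2)^{\,2^{\omega-1}-\omega}.$$

At odd level, the cyclotomic torsion is therefore cuspidal exactly when $\omega\le2$. The first failure is at $N=105$, with index $2$. Theorem 1 also applies to an arbitrary congruence modular curve after pulling back to $X(N)$. For even $N$ I prove only the bound in Theorem 1, and I do not determine the remaining $2$-group.

**Method.** Raghava [Ra] studies the exponents of eta quotients at squarefree level as a tensor product of local lattices. He separates this lattice into pieces indexed by sets of primes, and controls the integral error by triangular coordinates. Our treatment of all Siegel units has a similar shape. Lemma 4.1 gives the pieces, and Lemma 5.1 gives the triangular coordinates. The rank in Theorem 2 counts the sets of prime factors of $N$ of odd size at least three.

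The combination of product expansions, the Eichler–Shimura relation and unbounded denominators is used over $\mathbb Q$ in [NNWZZ], following work of Yin and of Chi, Liu and Nie [CLN]. Our lattice is Kubert's universal distribution, and its sign cohomology is computed in the manner of [Ku, An]. Lemmas 4.4 and 5.1(b) imitate the theory of the Kirillov model.

## 2. Notation and quoted results

Write $e(z)=e^{2\pi iz}$, $q=e(\tau)$, $u(b)=\begin{pmatrix}1&b\\0&1\end{pmatrix}$ and $u^-(c)=\begin{pmatrix}1&0\\c&1\end{pmatrix}$. Matrix groups act on the right. Cohomology of $\ell$-adic groups is continuous cohomology with discrete coefficients [CW]. We assume $N\ge5$ in the theorems, since otherwise $J_\Gamma=0$.

A function $F$ on the upper half plane has *multiplier* $\chi:\Gamma\to\mathbb Q/\mathbb Z$ if $F(\gamma\tau)=e(\chi(\gamma))F(\tau)$. Let $\Gamma$ be torsion free. Every $\chi$ killed by $n$ is the multiplier of $f^{1/n}$ for some $f\in\overline{\mathbb Q}(X_\Gamma)^\times$ whose divisor on the open curve $Y_\Gamma$ is divisible by $n$. The function $f$ is unique up to $n$-th powers. Galois acts on $\chi$ through the Fourier coefficients of $f$.

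Since $\operatorname{Pic}Y_\Gamma=J_\Gamma/C_\Gamma$, Kummer theory gives
$$0\to E_\Gamma\to\operatorname{Hom}(\Gamma,\mathbb Q/\mathbb Z)\to J_{\Gamma,\rm tors}/C_\Gamma\to0. \tag{1}$$
Here $E_\Gamma$ is the divisible group of multipliers of roots of units on $Y_\Gamma$. It is fixed by $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q^{\rm ab})$.

A torsion point $P=[D]$ with $nD=\operatorname{div}f$ gives the multiplier $\chi_P$ of $f^{1/n}$, which vanishes on parabolic elements. The map $P\mapsto\chi_P$ is injective and Galois equivariant. We have $P\in C_\Gamma$ if and only if $\chi_P\in E_\Gamma$.

Let $\mathcal F_N$ be the field of modular functions for $\Gamma(N)$ with coefficients in $\mathbb Q(\zeta_N)$. We use the following known facts.

**(F1) Siegel functions** [KL, Ch. 2]. For $a\in\mathbb Q^2\setminus\mathbb Z^2$ we have, up to a constant,
$$g_a=q^{B_2(\{a_1\})/2}\prod_{0<x\in a_1+\mathbb Z}(1-e(x\tau+a_2))\prod_{0<x\in-a_1+\mathbb Z}(1-e(x\tau-a_2)).$$
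This is a modular unit for a congruence subgroup. Up to constants, $g_a\circ\gamma=g_{a\gamma}$ for $\gamma\in SL_2(\mathbb Z)$. The $g_a^{12N}$ with $Na\in\mathbb Z^2$ generate a subgroup of finite index in the units on $Y(N)$ modulo constants.

**(F2) Unbounded denominators.** Let $F$ be a modular function for a finite index subgroup of $SL_2(\mathbb Z)$, holomorphic on the upper half plane, with coefficients in a number field. If $F$ has bounded denominators, then it is invariant under a congruence subgroup [CDT, Theorem 1.0.1 and Remark 6.3.1]. The converse is classical [Sh].

**(F3) Good reduction and Eichler–Shimura** [Sh, Chs. 6–7]. The group $SL_2(\mathbb Q)$ preserves $\bigcup_N\mathcal F_N$. For a prime $r\nmid nN$, the Galois module $H^1(Y(N)_{\overline{\mathbb Q}},\mu_n)$ is unramified at $r$, and the congruence relation on it reads as follows.

Let $f\in\mathcal F_N^\times$ have divisor divisible by $n$ on $Y(N)$. Put $f'=f\circ R$, where $R\in SL_2(\mathbb Z)$ is congruent to $\operatorname{diag}(r^{-1},r)$ modulo $N$. Let $\sigma_r$ act on coefficients by $\zeta_N\mapsto\zeta_N^r$. Then, modulo constants and $n$-th powers in $\mathcal F_N^\times$,
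$$f'(r\tau)\prod_{b=0}^{r-1}f\Big(\frac{\tau+bN}r\Big)\equiv\sigma_r(f)\,\sigma_r^{-1}(f')^r. \tag{2}$$
The normalization can be checked on $g_a$, or by reducing $q$-expansions modulo $r$.

**(F4) Central extensions** [Mo, Kb]. For a countable trivial module $A$, we have $H^2(SL_2(\mathbb Q_p),A)=\operatorname{Hom}(\mu(\mathbb Q_p),A)$. For $p=2$, the lifts of $-1$ to the nontrivial double cover have order $4$, because the Hilbert symbol $(-1,-1)_2$ is $-1$.

**(F5) Finite quotients.** The character group of $SL_2(\mathbb Z)$ is generated by a character $\theta$ of order $12$ and level $12$, with $\theta(u(1))=1/12$. It is faithful on finite subgroups. Also $H_2(SL_2(\mathbb Z),\mathbb Z)=0$. The group $H_2(SL_2(\mathbb Z/m),\mathbb Z)$ is $\mathbb Z/2$ if $4\mid m$, and is zero otherwise [Be]. Hence, for primes $\ell\ne p$ and a trivial $p$-primary module $A$,
$$H^i(SL_2(\mathbb Z/\ell^k),A)=H^i(SL_2(\mathbb Z_\ell),A)=0\qquad(i=1,2). \tag{3}$$

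## 3. Congruence characters

A *congruence character* of $\Gamma$ is a character trivial on some $\Gamma(m)$.

**Lemma 3.1.** *Let $\Gamma=\Gamma_1(d,N)$ with $N\ge5$.*

(a) *The closure of $\Gamma$ in $SL_2(\widehat{\mathbb Z})$ is a product $\prod L_\ell$, and each $L_\ell$ is topologically generated by unipotent elements.*

(b) *Every congruence character of $\Gamma$ lies in $E_\Gamma$.*

*Proof.* (a) Put $\gamma_1=u(d)$, $\gamma_2=u^-(-N)$ and $\gamma_3=\begin{pmatrix}1-N&N\\-N&1+N\end{pmatrix}$. These fix $\infty$, $0$ and $1$. If $a$ denotes the upper left entry, then $(a-1)/N$ defines a homomorphism $\prod L_\ell\to\mathbb Z/d$ that sends $\gamma_3$ to a generator.

Its kernel is topologically generated by $\gamma_1$ and $\gamma_2$. This can be checked one prime at a time. It is clear for $\ell\nmid N$. For $\ell\mid N$ it follows from the triangular decomposition and the identity
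$$u(b)u^-(c)=u^-(c/t)\operatorname{diag}(t,t^{-1})\,u(b/t),\qquad t=1+bc.$$

(b) For nonintegral $a\in\frac1d\mathbb Z\times\frac1N\mathbb Z$, the multiplier of $g_a$ on $\Gamma$ is a congruence character in $E_\Gamma$. By (F1), its values on $\gamma_1,\gamma_2,\gamma_3$ are
$$\tfrac d2B_2(a_1),\qquad\tfrac N2B_2(a_2),\qquad\tfrac N2B_2(a_1+a_2)\pmod{\mathbb Z}.$$
The quotient $g_{(1/d,2/N)}g_{(0,1/N)}/(g_{(1/d,1/N)}g_{(0,2/N)})$ therefore has values $(0,0,1/d)$. By the proof of (a), every congruence character vanishing on $\gamma_1$ and $\gamma_2$ lies in $E_\Gamma$. For a general congruence character $\psi$, it thus suffices to realize the pair $(\psi(\gamma_1),\psi(\gamma_2))$ by a congruence character in $E_\Gamma$.

Put $s=(1-N)/(2N)\in\mathbb Q/\mathbb Z$. Its order is $N$ for odd $N$ and $2N$ for even $N$. The function $g_{(0,j/N)}$ realizes $(d/12,\,N/12+j^2s)$. Taking $j=1,2,3$, we realize $(0,s)$ and $(d/12,N/12)$. In particular $\theta\in E_\Gamma$. The substitution $\tau\mapsto-d/(N\tau)$ normalizes $\Gamma$ and exchanges $\gamma_1$ and $\gamma_2$, so $(s,0)$ is also realized.

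We may assume that $\psi$ factors through a single $L_\ell$. It then has $\ell$-power order, by (a). There are three cases.

* If $\ell\nmid N$, then $\psi$ is a multiple of $\theta$.
* Suppose that $\ell\mid N$, and that $\ell$ is odd or $4\mid N$. Conjugation by $\operatorname{diag}(1+N,(1+N)^{-1})$ shows that $N(N+2)$ kills $\psi(\gamma_1)$ and $\psi(\gamma_2)$. Both values are therefore multiples of $s$.
* If $\ell=2$ and $N\equiv2\pmod4$, then $\psi$ extends to $\Gamma(2)$ or $\Gamma_1(2)$. That group has one conjugacy class of maximal finite subgroups. After subtracting a multiple of $\theta$, the character kills all torsion. It is then a character of the fundamental group of a punctured sphere, so it comes from a root of a unit. ∎

## 4. The lattice of exponents

Fix a prime $p$ and a finite set $S$ of primes containing $p$. From now on $n$ denotes a power of $p$. An *$S$-number* is a positive integer with all prime factors in $S$. Put
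$$M=\mathbb Q_p/\mathbb Z_p=\mathbb Q/\mathbb Z_{(p)},\qquad G_\ell=SL_2(\mathbb Q_\ell),\qquad K_\ell=SL_2(\mathbb Z_\ell),\qquad U_\ell=u(\mathbb Q_\ell).$$
In $G_S$, $K_S$, $U_S$, $\mathbb Q_S$ and $\mathbb Z_S$, the subscript denotes the product over $\ell\in S$. Let $\Lambda\subset\mathbb Q_{>0}$ be the group generated by $S$, so that $\mathbb Q_S^\times=\Lambda\times\mathbb Z_S^\times$.

Let $\mathcal S=C_c^\infty(\mathbb Q_S^2,\mathbb Z)=\bigotimes_{\ell\in S}\mathcal S_\ell$, with the action $(\phi g)(v)=\phi(vg^{-1})$. Let $\mathcal D=\mathcal S_\Lambda$ be the coinvariants under scaling by $\Lambda$. For $a\in\mathbb Z[1/S]^2$, let $[a]\in\mathcal D$ be the class of the indicator function of $a+\mathbb Z_S^2$.

The kernel $\mathcal D^0$ of evaluation at $0$ is generated by the $[a]$ with $a\notin\mathbb Z^2$. As $K_S$-modules, $\mathcal D=\mathcal D^0\oplus\mathbb Z[0]$. Write $\iota=-1\in K_S$, and write $\widehat H^i(\iota,\cdot)$ for the Tate cohomology of $\{1,\iota\}$. Put
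$$\mathcal U=(\mathcal D^0)^\iota .$$

Let $P_\ell$ be the set of primitive vectors in $\mathbb Z_\ell^2$. Put $B_\ell=C^\infty(P_\ell,\mathbb Z)/\mathbb Z$, and put $B_I=\bigotimes_{\ell\in I}B_\ell$ for $I\subseteq S$. These are free abelian groups.

**Lemma 4.1.** (a) *The module $\mathcal S$ is free over $\mathbb Z[\Lambda]$. The module $\mathcal D$ has a $K_S$-stable filtration with graded pieces $B_I$ for $I\subseteq S$, starting with $B_\emptyset=\mathbb Z[0]$.*

(b) *Let $L=\prod L_\ell\subseteq K_S$ be open, with each $L_\ell$ topologically generated by unipotents. Then $\mathcal S^L$ is free over $\mathbb Z[\Lambda]$, and $\mathcal D^L=(\mathcal S^L)_\Lambda$ has graded pieces $\bigotimes_{\ell\in I}B_\ell^{L_\ell}$. Moreover $(\mathcal D\otimes M)^L=\mathcal D^L\otimes M$.*

*Proof.* (a) The radial functions in $\mathcal S_\ell$ have as a basis the indicators of the lattices $\ell^j\mathbb Z_\ell^2$. Every function is constant near $0$, so the quotient by the radial functions is $\bigoplus_jC^\infty(\ell^jP_\ell,\mathbb Z)/\mathbb Z$. This submodule and this quotient are compactly induced from $\mathbb Z_\ell^\times$ to $\mathbb Q_\ell^\times$, from $\mathbb Z$ and $B_\ell$ respectively.

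Taking tensor products, $\mathcal S$ has a filtration with pieces
$$\mathbb Z[\mathbb Q_S^\times]\otimes_{\mathbb Z[\mathbb Z_S^\times]}B_I=\mathbb Z[\Lambda]\otimes B_I .$$
These are free over $\mathbb Z[\Lambda]$, which proves (a).

(b) Let $A$ be an abelian group. Suppose $F\in C^\infty(P_\ell,A)$ is $L_\ell$-invariant modulo constants. Then $k\mapsto Fk-F$ is a continuous homomorphism $L_\ell\to A$. It vanishes on unipotents, because each of them fixes a primitive vector. So it is zero, and
$$(B_\ell\otimes A)^{L_\ell}=C(P_\ell/L_\ell,A)/A=B_\ell^{L_\ell}\otimes A.$$
Iterating gives $(B_I\otimes A)^L=\big(\bigotimes_{\ell\in I} B_\ell^{L_\ell}\big)\otimes A$.

The proof of (a) applies to $\mathcal S^L$, with $B_\ell^{L_\ell}$ in place of $B_\ell$. Hence $(\mathcal S^L)_\Lambda\otimes A\to(\mathcal D\otimes A)^L$ is bijective on graded pieces, and so is bijective. Take $A=\mathbb Z$ and $A=M$. ∎

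In particular $\mathcal D$ and $\mathcal D/\mathcal U$ are torsion free. Thus $\mathcal U\otimes M\subseteq\mathcal D\otimes M$.

**Lemma 4.2.** *Let $\ell\in S$ with $\ell\ne p$.*

(a) *For a trivial $p$-primary module $A$, we have $H^i(K_\ell,B_\ell\otimes A)=0$ for $i=0,1$.*

(b) *The group $H^1(K_\ell,\mathcal U\otimes M)$ is finite.*

*Proof.* (a) The module $C^\infty(P_\ell,A)$ is coinduced from the pro-$\ell$ group $u(\mathbb Z_\ell)$. Its cohomology is therefore $A$, in degree $0$. Now apply (3).

(b) Put $Y=\mathcal D^0\otimes M$ and $Y'=\mathcal U\otimes M$. By (a), (3) and Lemma 4.1, we have $H^1(K_\ell,Y)=0$, and $Y^{K_\ell}$ has graded pieces $B_I\otimes M$ with $I\ne\emptyset$ and $\ell\notin I$.

The element $\iota$ acts freely on every set of primitive vectors. Dimension shifting gives $\widehat H^i(\iota,B_I)=\widehat H^{i+|I|}(\iota,\mathbb Z)$. Hence $\mathcal D^0$ and $Y^{K_\ell}$ have finite Tate cohomology. In particular $Y^\iota/Y'$ is finite.

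The group $H^1(K_\ell,Y')$ is the cokernel of $Y^{K_\ell}\to(Y/Y')^{K_\ell}$. The operator $1-\iota$ maps this cokernel to $\widehat H^1(\iota,Y^{K_\ell})$, and the kernel is a subquotient of $Y^\iota/Y'$. ∎

**Lemma 4.3.** (a) *For every $\ell\in S$, we have $(\mathcal D/n)^{G_\ell}=0$.*

(b) *The group $H^1(G_p,\mathcal D/n)$ is killed by $2$.*

(c) *If $p=2$, the restriction $H^1(G_2,\mathcal D/2)\to H^1(K_2,\mathcal D/2)$ is injective.*

*Proof.* Let $\mathcal S'$ be the coinvariants of $\mathcal S$ under scaling by the primes other than $\ell$. The freeness in Lemma 4.1(a) holds for any finite set of primes. Applied to $S\setminus\{\ell\}$, it shows that the $G_\ell$-module $\mathcal S'$ is a direct sum of copies of $\mathcal S_\ell$. So $\mathcal S'/n\cong\mathcal S_\ell\otimes A$ for a countable trivial module $A$ killed by $n$. Applied to $S$, it gives an exact sequence
$$0\to\mathcal S'/n\xrightarrow{\,t-1\,}\mathcal S'/n\to\mathcal D/n\to0, \tag{4}$$
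where $t$ is scaling by $\ell$.

Let $\mathcal S^\circ=C_c^\infty(\mathbb Q_\ell^2\setminus0,A)$. It is smoothly induced from the module $I_0=C_c^\infty(\mathbb Q_\ell^\times,A)$ of the Borel subgroup, on which $U_\ell$ acts trivially.

We have $H^j(U_\ell,I_0)=0$ for $j>0$. Indeed, $U_\ell$ is the union of the groups $\ell^{-k}\mathbb Z_\ell$, which have no cohomology above degree one. Their first cohomology vanishes for $\ell\ne p$. For $\ell=p$, the transition maps on it are multiplication by $p$, which is nilpotent.

Shapiro's lemma and the Hochschild–Serre sequence now give
$$H^i(G_\ell,\mathcal S^\circ)=H^i(\mathbb Q_\ell^\times,I_0)=H^i(t^{\mathbb Z},A[t^{\pm1}]).$$
This is $A$ for $i=1$, and is zero otherwise.

Consider the sequence $0\to\mathcal S^\circ\to\mathcal S_\ell\otimes A\to A\to0$. Its connecting map $A\to H^1(G_\ell,\mathcal S^\circ)$ is bijective, because on the line fixed by $U_\ell$ we have $1_{\mathbb Z_\ell}-1_{\ell\mathbb Z_\ell}=1_{\mathbb Z_\ell^\times}$. Since $G_\ell$ is perfect, it follows that $H^i(G_\ell,\mathcal S_\ell\otimes A)=0$ for $i=0,1$. It also follows that $H^2(G_\ell,\mathcal S_\ell\otimes A)$ injects into $H^2(G_\ell,A)$.

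Sequence (4) now gives (a), together with an injection
$$H^1(G_\ell,\mathcal D/n)\hookrightarrow H^2(G_\ell,A)$$
whose construction commutes with restriction to subgroups. By (F4), the target is killed by $2$ when $\ell=p$. When $\ell=n=2$, (F4) also shows that the target injects into $H^2(\{\pm1\},A)$. This proves (b) and (c). ∎

A *difference operator* is an element $\Delta=\prod_{\ell\in S}(u_\ell-1)$ of $\mathbb Z[G_S]$, with $u_\ell\in U_\ell$.

**Lemma 4.4.** *A nonzero smooth $G_S$-module killed by all difference operators has a nonzero $G_\ell$-fixed vector for some $\ell\in S$.*

*Proof.* Start with a nonzero vector. Apply operators $u_\ell-1$, one prime at a time, keeping the result nonzero for as long as possible. The process stops at a nonzero vector fixed by some $U_\ell$. Its stabilizer is open, so it contains $u^-(c)$ for some $c\ne0$. This element and $U_\ell$ generate $G_\ell$. ∎

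## 5. Product expansions

Put $A_N=\mathbb Z[\zeta_N][[q^{1/N}]]$. Let $W$ be the union of the multiplicative groups $1+q^{1/N}A_N$ over all $S$-numbers $N$. It is torsion free. The translations $\tau\mapsto\tau+b$ with $b\in\mathbb Z[1/S]$ extend to a smooth action of $U_S$ on $W$. For $b\in\mathbb Q_\ell$, the element $u(b)$ multiplies $q^x$ by a root of unity whose order is that of $xb$ in $\mathbb Q_\ell/\mathbb Z_\ell$.

Let $\mathcal C=C_c^\infty(\mathbb Q_S,\mathbb Z)$. Define $\langle\psi\rangle(z)$, multiplicatively in $\psi\in\mathcal C$, by
$$\langle1_{\beta+\lambda^{-1}\mathbb Z_S}\rangle(z)=1-e(\lambda(z+\beta))\qquad(\lambda\in\Lambda,\ \beta\in\mathbb Z[1/S]).$$
This is consistent because $\prod_{\zeta^\ell=1}(1-\zeta X)=1-X^\ell$.

Let $\mathcal N$ be the set of positive integers prime to $S$. It is dense in $\mathbb Z_S^\times$. Call a sequence $(\psi_k)_{k\in\mathcal N}$ in $\mathcal C$ *bounded* if it lies in a finitely generated subgroup. Such a sequence defines an element
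$$\prod_{k\in\mathcal N}\langle\psi_k\rangle(k\tau)\in W. \tag{5}$$

**Lemma 5.1.** (a) *If (5) is an $n$-th power in $W$, then every $\psi_k$ lies in $n\mathcal C$.*

(b) *For $w\in W$ and a difference operator $\Delta$, the element $w\Delta$ has the form (5) modulo $n$-th powers.*

(c) *We have $(W\otimes M)^{U_p}=0$.*

*Proof.* (a) Choose an $S$-number $m$ such that every $\psi_k$ is a function on $m^{-1}\mathbb Z_S/m\mathbb Z_S$. For $h\mid m^2$, let $\mathcal C_h$ be the group of such functions with period $h/m$. Let $\delta_{h,i}$ be the indicator of $(i+h\mathbb Z_S)/m$.

The map $\delta_{h,i}\mapsto\zeta_h^i$ identifies $\mathcal C_h/\sum_{\ell\mid h}\mathcal C_{h/\ell}$ with $\mathbb Z[\zeta_h]$. This is clear for prime powers, and follows in general by taking tensor products. By induction on $h$, the $\delta_{h,i}$ with $h\mid m^2$ and $0\le i<\varphi(h)$ span $\mathcal C_{m^2}$. Thus (5) equals
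$$\prod_{k,h,i}(1-\zeta_h^iq^{km/h})^{c(k,h,i)},\qquad\text{where }\psi_k=\sum_{h,i}c(k,h,i)\,\delta_{h,i}.$$

Reduce the exponents modulo $n$. The numbers $km/h$ are distinct for distinct pairs $(k,h)$. If some exponent survives, then the first nonconstant coefficient is a sum $-\sum_ic(k,h,i)\zeta_h^i$ that is not divisible by $n$. The first nonconstant coefficient of an $n$-th power is divisible by $n$, so no exponent survives.

(b) Let $w\in1+q^{1/N}A_N$. By successive approximation, $w$ is a convergent product of integral powers of factors $1-\zeta q^{k\lambda}$, with $\zeta^N=1$, $k\in\mathcal N$ and $\lambda\in\Lambda\cap\frac1N\mathbb Z$. Reduce the exponents modulo $n$.

The operator $\Delta=\prod(u(b_\ell)-1)$ kills such a factor whenever $\lambda b_\ell\in\mathbb Z_\ell$ for some $\ell$. So only finitely many $\lambda$ remain, and the roots of unity that occur have bounded order. The resulting sequence is bounded.

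(c) Let $w\in W$ not be a $p$-th power. After multiplying by a $p$-th power, we may write $w=1+\alpha q^x+\cdots$ with $p\nmid\alpha$. For any $p$-power root of unity $\zeta$, a suitable $u\in U_p$ gives
$$w(u-1)=1+\alpha(\zeta-1)q^x+\cdots .$$
If $\zeta$ has large order, then $p\nmid\alpha(\zeta-1)$, so this series is not a $p$-th power. ∎

For $\phi\in\mathcal S$ define
$$\Phi(\phi)=\prod_{0<x\in\mathbb Z[1/S]}\langle\phi(x,\cdot)\rangle(x\tau)\in W.$$
We have $\langle\psi(\lambda\,\cdot)\rangle(z)=\langle\psi\rangle(\lambda z)$ and $\langle\psi(\cdot-b)\rangle(z)=\langle\psi\rangle(z+b)$. Hence $\Phi$ factors through $\mathcal D$ and commutes with $U_S$. If $\phi$ is supported in $\mathbb Z_S^\times\times\mathbb Q_S$, then $\Phi(\phi)$ is the product (5) with $\psi_k=\phi(k,\cdot)$.

By (F1), $\Phi([a]+[-a])$ is $g_a$ divided by its leading term. So for $x\in\mathcal D^0$ there is a product $g(x)$ of Siegel functions with normalized expansion $\Phi(x+x\iota)$. It is unique up to a constant, since no nontrivial power of $q$ is modular. The map $x\mapsto g(x)$ commutes with $SL_2(\mathbb Z)$ and with $u(\mathbb Z[1/S])$. These two groups generate $SL_2(\mathbb Z[1/S])$.

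## 6. Cyclotomic classes

Put
$$V_S=\varinjlim_N\operatorname{Hom}(\Gamma(N),M),$$
the limit being over $S$-numbers. The group $SL_2(\mathbb Z[1/S])$ acts by $(\chi g)(\gamma)=\chi(g\gamma g^{-1})$. Every class is fixed by some $\Gamma(N)$, so by strong approximation this action extends to a smooth action of $G_S$.

Let $H_S\subseteq V_S$ be the subgroup fixed by $\operatorname{Gal}(\overline{\mathbb Q}/\mathbb Q^{\rm ab})$. It is $G_S$-stable by (F3).

**Lemma 6.1.** *For $\ell\ne p$ we have $V_S^{K_\ell}=V_{S\setminus\{\ell\}}$, and hence $H_S^{K_\ell}=H_{S\setminus\{\ell\}}$. Moreover $V_S^{K_S}=0$.*

*Proof.* The first assertion follows from inflation–restriction and (3). For the last assertion we may therefore take $S=\{p\}$.

An invariant class comes from an $SL_2(\mathbb Z)$-invariant character of some $\Gamma(p^k)$ with $k\ge2$. By (F5) and inflation–restriction, the group of these characters embeds in $H^2(SL_2(\mathbb Z/p^k),M)$. That group is zero for odd $p$, and has order two for $p=2$.

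For $p=2$, the three nonzero nilpotent matrices form a basis of $\Gamma(2^k)/\Gamma(2^{k+1})=\mathfrak{sl}_2(\mathbb F_2)$. The character taking the value $1/2$ on each of them is invariant and nonzero. It is therefore the only nonzero invariant character, and it vanishes in $V_S$. ∎

Every class in $H_S[n]$ is represented by a function in $\mathcal F_N$ for some $S$-number $N$. Indeed, at a large enough level its field of definition is abelian and unramified outside $S$. So we may assume that the class is fixed over $\mathbb Q(\zeta_N)$. Take a representative $f$ with leading coefficient $1$, and write $f^\sigma/f=h_\sigma^n$ with $h_\sigma$ of leading coefficient $1$. Then $h_\sigma$ is a cocycle. By Hilbert's Theorem 90, $f$ becomes defined over $\mathbb Q(\zeta_N)$ after multiplication by an $n$-th power.

**Lemma 6.2.** *Such a representative can be written*
$$f=\kappa\,q^a\,h^n\,w,\qquad\kappa\in\mathbb Q(\zeta_N)^\times,\quad a\in\tfrac1N\mathbb Z,\quad h\in\operatorname{Frac}(A_N)^\times,\quad w\in W.$$
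*The rule $f\mapsto w\otimes\frac1n$ defines an injective $U_S$-equivariant homomorphism $c:H_S\to W\otimes M$.*

*Proof.* Put $A'=A_N[1/q]\otimes\mathbb Q$. The ring $A_N$ is regular, so $\operatorname{Pic}A_N=\operatorname{Pic}\mathbb Z[\zeta_N]$ surjects onto $\operatorname{Pic}A'$. Nonzero ideals of $\mathbb Z[\zeta_N]$ become trivial in $A'$, so $\operatorname{Pic}A'=0$.

A unit of $A'$ generates a fractional $A_N$-ideal $q^a\mathfrak bA_N$, where $\mathfrak b$ is a fractional ideal of $\mathbb Z[\zeta_N]$. Its leading coefficient generates $\mathfrak b$. So the units of $A'$ have the form $\kappa q^aw$.

By (F2), the coordinate ring of $Y(N)$ over $\mathbb Q(\zeta_N)$ embeds in $A'$. In the coordinate ring, $(f)$ is the $n$-th power of an invertible fractional ideal. That ideal becomes principal in $A'$, which gives the factorization.

If an element of $W$ has the form $\kappa q^ah^n$, then its normalized $n$-th root lies in $\operatorname{Frac}A_N$ and is integral over $A_N$. Hence the root lies in $W$. So $w$ is unique modulo $n$-th powers, and $c$ is well defined and equivariant.

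Suppose that $w$ is an $n$-th power. Multiply $f$ by an $n$-th power so that it is holomorphic on $Y(N)$. After scaling $f$ and enlarging $N$, we have $f^{1/n}\in\operatorname{Frac}A_N$. By normality $f^{1/n}\in A'$, so it has bounded denominators. By (F2), its multiplier is a congruence character of $p$-power order. By (3), this character has level supported in $S$, so it vanishes in $V_S$. ∎

**Lemma 6.3.** *Sending $x\otimes r$ to the multiplier of $g(x)^{r/2}$ defines a $G_S$-equivariant injection $j:\mathcal U\otimes M\to H_S$, and $c\circ j=\Phi\otimes1$.*

*Proof.* The rule defines an equivariant map $\mathcal U\otimes\mathbb Q\to H_S$. For $x\in\mathcal U$, the normalized expansion of $g(x)$ is $\Phi(x)^2$. So the composite with $c$ is $\Phi\otimes1$. Since $c$ is injective, the map factors through $\mathcal U\otimes M$.

Let $Z\subseteq\mathcal D/p$ be the $p$-torsion of the kernel of $j$. It is $G_S$-stable and is killed by $\Phi$. Let $x\in Z$ and let $\Delta$ be a difference operator.

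The class $x\Delta$ is represented by a function supported in $\mathbb Q_S^\times\times\mathbb Q_S$, because $U_\ell$ fixes the vectors whose first coordinate vanishes at $\ell$. Using $\Lambda$, we may take a representative $\phi$ supported in $\mathbb Z_S^\times\times\mathbb Q_S$. Lemma 5.1(a) gives $\phi(k,\cdot)\equiv0\pmod p$ for all $k\in\mathcal N$. By density, $x\Delta=0$. Lemmas 4.4 and 4.3(a) now give $Z=0$. ∎

We identify $\mathcal U\otimes M$ with its image $E_S\subseteq H_S$. It consists of the classes of roots of products of the $g_a$ with $a\in\mathbb Z[1/S]^2\setminus\mathbb Z^2$.

**Proposition 6.4.** *Every difference operator maps $H_S$ into $E_S$.*

*Proof.* Let $H'$ be the subgroup generated by all $f\Delta$ with $f\in H_S[n]$. It is stable under $d_x=\operatorname{diag}(x^{-1},x)$ for $x\in\mathbb Z_S^\times$. By Lemma 5.1, each $f\in H'$ has well-defined coordinates $\psi_k(f)\in\mathcal C/n$ for which $c(f)$ is the product (5) modulo $n$-th powers.

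Let $r\notin S$ be prime. Write $\psi_k=\psi_k(f)$ and $\psi'_k=\psi_k(fd_r)$. Define $(\sigma\psi)(y)=\psi(y/r)$, so that $\sigma_r\langle\psi\rangle=\langle\sigma\psi\rangle$.

Apply (2) at a large enough $S$-level $N$. Each operation in (2) respects the factorization in Lemma 6.2. The product over $b$ sends $1-\zeta q^{k\lambda}$ to $1-\zeta^rq^{k\lambda}$ if $r\nmid k$, and to $(1-\zeta q^{k\lambda/r})^r$ if $r\mid k$. Comparing coordinates by Lemma 5.1(a) gives
$$1_{r\nmid k}\,\sigma\psi_k+r\psi_{kr}+1_{r\mid k}\,\psi'_{k/r}=\sigma\psi_k+r\sigma^{-1}\psi'_k.$$

Put $\epsilon_k=\psi_{kr}-\sigma^{-1}\psi_k'$. The relation says that $r\epsilon_k=0$ if $r\nmid k$, and that $r\epsilon_k=\sigma\epsilon_{k/r}$ if $r\mid k$. Since $r$ is invertible modulo $n$, every $\epsilon_k$ is zero. Induction on the number of prime factors of $k$ gives
$$\psi_k(f)(y)=\psi_1(fd_k)(ky)\qquad(k\in\mathcal N).$$

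Define $\phi(x,y)=\psi_1(fd_x)(xy)$ for $x\in\mathbb Z_S^\times$, and $\phi(x,y)=0$ otherwise. Lift its values to $\{0,\dots,n-1\}$. This function is locally constant, has compact support and vanishes at $0$. It is even, because $d_{-1}=-1$ acts trivially on $V_S$. So it defines an element of $\mathcal U$, and $c(f)=\Phi(\phi)\otimes\frac1n$. Since $c$ is injective, $f\in E_S$. ∎

**Proposition 6.5.** *The group $G_p$ acts trivially on $Q=H_S/E_S$.*

*Proof.* The group $G_p$ is perfect and has no nontrivial finite quotient. So it acts trivially on every finite module, and on every extension of trivial modules.

We use induction on $|S|$. For $\ell\ne p$, Lemma 6.1 gives an exact sequence
$$H_{S\setminus\{\ell\}}/E_{S\setminus\{\ell\}}\to Q^{K_\ell}\to H^1(K_\ell,E_S).$$
By induction and Lemma 4.2(b), $G_p$ acts trivially on $Q^{K_\ell}$.

Put $\overline Q=Q/Q^{G_p}$. By the first paragraph, $\overline Q^{G_p}=0$. Suppose that $\overline Q\ne0$. By Proposition 6.4 and Lemma 4.4, some nonzero $\bar v\in\overline Q$ is fixed by some $G_\ell$, and necessarily $\ell\ne p$.

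Lift $\bar v$ to $v\in Q$. For $g\in G_\ell$ and $h\in G_p$ we have $v(h-1)(g-1)=v(g-1)(h-1)=0$. Thus $v(h-1)\in Q^{K_\ell}\subseteq Q^{G_p}$. So $\bar v$ is fixed by $G_p$, a contradiction. ∎

## 7. Proof of Theorem 1

For $f\in H_S$, Proposition 6.5 shows that $g\mapsto fg-f$ is a cocycle on $G_p$ with values in $E_S\subseteq\mathcal D\otimes M$. Let $H^\circ$ be the group of those $f$ for which there is $\xi(f)\in\mathcal D\otimes M$ with
$$fg-f=\xi(f)g-\xi(f)\qquad(g\in G_p).$$

**Proposition 7.1.** *The map $\xi:H^\circ\to\mathcal D\otimes M$ is well defined, injective and $G_S$-equivariant, and it is the identity on $E_S$. We have $2H_S\subseteq H^\circ$. If $p=2$, we also have $H_S[2]^{K_2}\subseteq H^\circ$.*

*Proof.* Uniqueness of $\xi(f)$ follows from Lemma 4.3(a). Equivariance follows from uniqueness, since $G_p$ is normal in $G_S$. If $\xi(f)=0$, then $c(f)$ is fixed by $U_p$, so $f=0$ by Lemmas 5.1(c) and 6.2.

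For $f\in H_S[n]$, the cocycle takes values in $\mathcal D/n$. The two inclusions therefore follow from Lemma 4.3(b) and (c). ∎

Now let $\Gamma=\Gamma_1(d,N)$ and $P\in T_\Gamma[p^\infty]$. Let $S$ be the set of primes dividing $pN$, and let $L$ be the closure of $\Gamma$ in $K_S$.

The class $f$ of $2\chi_P$ lies in $H^\circ$, and it is fixed by $L$ and by $\iota$. By Lemmas 3.1(a) and 4.1(b), $\xi(f)\in\mathcal D^L\otimes M$. Hence
$$2\xi(f)=\xi(f)(1+\iota)=y+[0]\otimes r,\qquad y\in\mathcal U^L\otimes M,\quad r\in M.$$
The element $\xi(2f-y)=[0]\otimes r$ is fixed by $K_S$. Since $\xi$ is injective and equivariant, $2f-y$ is fixed by $K_S$. Lemma 6.1 gives $2f=y$.

For $x\in\mathcal U^L$, the function $g(x)$ has a multiplier of finite order on $\Gamma$, so a power of it is a unit on $Y_\Gamma$. Thus $y$ is the image of some $\varepsilon\in E_\Gamma[p^\infty]$. The character $4\chi_P-\varepsilon$ vanishes in $V_S$, so it is a congruence character. By Lemma 3.1(b), $4\chi_P\in E_\Gamma$. This means that $4P\in C_\Gamma$. ∎

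## 8. Proof of Theorem 2

Let $N$ be odd. By Theorem 1, only the prime $p=2$ remains, so from now on all torsion groups are replaced by their $2$-primary parts.

First let $\Gamma=\Gamma(N)$, and drop the subscript from $J$, $C$, $T$ and $E$. Keep $S$ and $L$ as in §7, and put
$$G=SL_2(\mathbb Z/N),\qquad D=(\mathcal D^0)^L,\qquad R=J[2^\infty]/C.$$

By (F5) and the Künneth formula, $H^i(G,A)=0$ for $i=1,2$ and every trivial $2$-primary module $A$. Inflation–restriction then gives
$$\operatorname{Hom}(\Gamma,M)^G=\langle\theta\rangle\cong\mathbb Z/4, \tag{6}$$
where $\theta$ now takes values in $M$. These are also exactly the $2$-primary congruence characters of $\Gamma$. They lie in $E$ by Lemma 3.1. None of the nonzero ones vanishes on $u(N)$, so
$$J[2^\infty]^G=0. \tag{7}$$

**Step 1. The group $\widehat H^1(\iota,D)$ is $(\mathbb Z/2)^{2^{\omega-1}}$, with trivial $G$-action.**

Let $\mathcal S_0=\bigotimes_{\ell\mid N}\mathcal S_\ell^{L_\ell}$, and let $\Lambda_0\cong\mathbb Z^\omega$ be generated by the primes dividing $N$. The module $\mathcal S_2^{K_2}$ is free of rank one over $\mathbb Z[2^{\mathbb Z}]$. By Lemma 4.1(b), $\mathcal D^L=(\mathcal S_0)_{\Lambda_0}$, and the Koszul complex of $\Lambda_0$ on $\mathcal S_0$ is a resolution of $\mathcal D^L$.

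The kernel of evaluation at zero, $\mathcal S_0\to\mathbb Z$, is a union of permutation modules on which $\iota$ acts freely. Indeed, $\iota$ fixes no nonzero coset of a lattice in $\prod_{\ell\mid N}\mathbb Q_\ell^2$. It therefore stabilizes no $L$-orbit of such cosets, since these orbits have odd size.

So evaluation at zero is an isomorphism on Tate cohomology. It induces a $G$-equivariant isomorphism on the Tate hypercohomology of the two Koszul complexes. The Koszul complex on $\mathbb Z$ has zero differentials, and hence
$$\widehat H^1(\iota,\mathcal D^L)\cong\bigoplus_k\widehat H^{1+k}(\iota,\mathbb Z)^{\binom\omega k}=\bigoplus_{k\text{ odd}}(\mathbb Z/2)^{\binom\omega k}.$$
The summand $\mathbb Z[0]$ of $\mathcal D^L$ contributes nothing, which proves Step 1.

We will use this through the standard identification
$$(D\otimes M)^\iota/(\mathcal U^L\otimes M)=\widehat H^1(\iota,D). \tag{8}$$

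**Step 2. We have $H^1(G,E)\cong(\mathbb Z/2)^{2^{\omega-1}}$.**

By (F1) and §7, the image of $E$ in $H_S$ is $\mathcal U^L\otimes M$. The kernel is $\langle\theta\rangle$, which has no cohomology in degrees $1$ and $2$. So $H^1(G,E)=H^1(G,\mathcal U^L\otimes M)$.

The graded pieces of $D$ are the modules $\bigotimes_{\ell\in I}B_\ell^{L_\ell}$ for nonempty sets $I$ of primes dividing $N$, because $B_2^{K_2}=0$. Apply Lemma 4.2(a) at any $\ell\in I$, together with inflation–restriction. This gives $H^i(G,D\otimes M)=0$ for $i=0,1$. Therefore
$$H^1(G,\mathcal U^L\otimes M)=\big((D\otimes M)/(\mathcal U^L\otimes M)\big)^G.$$
The operator $1-\iota$ maps the right side into $(D\otimes M)^G=0$. So the right side is the group of $G$-invariants of (8), and Step 1 finishes the computation.

**Step 3. We have $T/C=R^G$, and $T$ is defined over $\mathbb Q(\zeta_N)$.**

Suppose that $P$ maps into $R^G$, and let $\sigma$ fix $\mathbb Q(\zeta_N)$. Then $\sigma$ fixes $C$ and commutes with $G$. So $\sigma P-P$ is $G$-invariant, and it vanishes by (7). This gives $R^G\subseteq T/C$. It also gives the assertion about the field, once equality is known.

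Conversely, let $P\in T$ with $2P\in C$. Since $E$ is divisible, some $\chi\in\chi_P+E$ is killed by $2$. Its class $f$ lies in $H_S[2]^{K_2}\subseteq H^\circ$, and $\xi(f)\in(\mathcal D^L\otimes M)^\iota$.

Let $g\in G$. By (8) and Step 1, $\xi(f)(g-1)\in\mathcal U^L\otimes M$. Since $\xi$ is injective and is the identity on $E_S$, we get $f(g-1)\in\mathcal U^L\otimes M$. Lemma 3.1(b) then gives $\chi(g-1)\in E$.

Thus $G$ acts trivially on $(T/C)[2]$. Since $4$ kills $T/C$, the action of $G$ on $T/C$ factors through an abelian $2$-group. It is therefore trivial.

**Step 4. The image of $H^1(G,E)\to H^1(G,\operatorname{Hom}(\Gamma,M))$ has rank exactly $\omega$.**

Consider the Hochschild–Serre sequence for $\Gamma\subset SL_2(\mathbb Z)$. Since $H^2(SL_2(\mathbb Z),M)=0$, its differential is an injection
$$d_2:H^1(G,\operatorname{Hom}(\Gamma,M))\hookrightarrow H^3(G,M)=\bigoplus_{\ell\mid N}H^3(SL_2(\mathbb F_\ell),M).$$
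The decomposition is given by inflation, and follows from Künneth and (F5). Each summand is cyclic, because the Sylow $2$-subgroups of $SL_2(\mathbb F_\ell)$ are generalized quaternion. So the rank is at most $\omega$.

The map $d_2$ commutes with inflation from level $\ell$ to level $N$, and it is also injective at level $\ell$. It therefore suffices to construct, for each odd prime $\ell$, a cocycle $z:SL_2(\mathbb F_\ell)\to E_{\Gamma(\ell)}$ that is not a coboundary in $\operatorname{Hom}(\Gamma(\ell),M)$.

Let $X=(\mathbb F_\ell^2\setminus0)/\pm1$. For $a\in X$, define $\pi_a:\Gamma(\ell)\to\mathbb Q$ by
$$2\pi i\,\pi_a(\gamma)=\log g_{a/\ell}(\gamma\tau)-\log g_{a/\ell}(\tau).$$
These homomorphisms have three properties.

* We have $\pi_a\delta=\pi_{a\delta}$ for $\delta\in SL_2(\mathbb Z)$, by (F1).
* We have $\sum_{a\in X}\pi_a=0$, because a power of $\prod_a g_{a/\ell}$ is a unit on $Y(1)$ and hence constant.
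* The image of $\pi_a$ in $\operatorname{Hom}(\Gamma(\ell),M)$ is $\theta$. Indeed, it is a congruence character, and its value on $u(\ell)$ is $\ell/12\in M$.

Choose a set $\Sigma\subset\mathbb F_\ell^2\setminus0$ of representatives for $X$. For $\delta\in SL_2(\mathbb F_\ell)$, let $A(\delta)\subseteq X$ be the set on which $\Sigma$ and $\Sigma\delta$ choose different representatives. Then $A(\delta\delta')$ is the symmetric difference of $A(\delta)\delta'$ and $A(\delta')$. So $|A(\delta)|\bmod2$ is a character of $SL_2(\mathbb F_\ell)$, and is therefore zero. Define
$$z(\delta)=\Big(\frac12\sum_{a\in A(\delta)}\pi_a\bmod\mathbb Z_{(2)}\Big)-\frac{|A(\delta)|}2\,\theta\ \in E_{\Gamma(\ell)}.$$
The difference $z(\delta)\delta'+z(\delta')-z(\delta\delta')$ is the sum of $\pi_a-\theta$ over $a\in A(\delta)\delta'\cap A(\delta')$. This vanishes in $\operatorname{Hom}(\Gamma(\ell),M)$, so $z$ is a cocycle.

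If $z$ were a coboundary, then $z(\delta)(\gamma)$ would vanish for all commuting $\delta\in SL_2(\mathbb Z)$ and $\gamma\in\Gamma(\ell)$. We now choose $\Sigma$ so that this fails.

Write $\ell\equiv\epsilon\pmod4$ with $\epsilon=\pm1$, and put $m=(\ell-\epsilon)/2$. Choose $\delta\in\Gamma(4)$ whose reduction modulo $\ell$ generates a torus of order $2m$. Then $\delta^m\equiv-1\pmod\ell$. This torus acts freely on $\mathbb F_\ell^2\setminus0$, with $\ell+\epsilon\equiv2\pmod4$ orbits.

Take $\Sigma=\{v\delta^j:0\le j<m\}$, where $v$ runs over orbit representatives. Then $A(\delta)$ consists of the classes $\pm v$, and $X$ is the disjoint union of the sets $A(\delta)\delta^j$ for $0\le j<m$.

Put $\gamma=-\delta^m\in\Gamma(\ell)$. It commutes with $\delta$, so $\pi_{a\delta}(\gamma)=\pi_a(\gamma)$. Consequently
$$\sum_{a\in A(\delta)}\pi_a(\gamma)=\frac1m\sum_{a\in X}\pi_a(\gamma)=0.$$
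Since $\gamma\equiv-1\pmod4$, we have $\theta(\gamma)=1/2$. Therefore
$$z(\delta)(\gamma)=-\frac{\ell+\epsilon}2\cdot\frac12\ne0\quad\text{in }M.$$
This proves Step 4.

**Conclusion.** By (1) and (6),
$$R^G=\ker\big(H^1(G,E)\to H^1(G,\operatorname{Hom}(\Gamma,M))\big).$$
Steps 2, 3 and 4 now give $T/C\cong(\mathbb Z/2)^{2^{\omega-1}-\omega}$, with trivial $G$-action. This proves Theorem 2 for $\Gamma(N)$.

Finally, the cover $X(N)\to X_1(d,N)$ is Galois of odd degree $N/d$, with group a subgroup of $G$. Pullback identifies the $2$-primary parts of $T_{\Gamma_1(d,N)}$ and $C_{\Gamma_1(d,N)}$ with the invariants of this subgroup in $T$ and $C$. Taking invariants under a group of odd order is exact on $2$-primary groups. So the quotient is again $T/C$, and the points are again defined over $\mathbb Q(\zeta_N)$. ∎
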